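\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Berk}{\mathsf{P}^1}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Analytic and Algebraic Stability via the Bruhat--Tits Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMarco and Faber showed that, for a rational function over a discretely valued field of residue characteristic zero, every finite set of type~II points in the Berkovich line lies in an analytically stable one. We give an elementary proof that uses neither the classification of Fatou components nor a theorem on wandering domains. It also covers separable tame maps in positive residue characteristic, and it yields smooth algebraically stable models for degenerating families of complex rational functions.
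\end{abstract}

\maketitle

\section{Introduction}

In \cite{DF}, DeMarco and Faber introduced analytic stability, a condition under which the dynamics of a non-Archimedean rational function is described by a countable Markov chain. Their main theorem says that this condition can always be arranged. The purpose of the present article is to deduce that theorem directly from the way rational functions map disks.

Let $\ell$ be a discretely valued field, let $k$ be the completion of an algebraic closure of its completion, and let $\Berk$ be the Berkovich projective line over $k$. Write $\zeta_{a,r}$ for the point attached to the disk $|z-a|\le r$. A point is \textbf{$\ell$-split} if it equals $\zeta_{a,r}$ for some $a\in\ell$ and $r\in|\ell^\times|$. A \textbf{vertex set} is a finite nonempty set $\Gamma$ of type~II points, and the components of $\Berk\smallsetminus\Gamma$ are its \textbf{$\Gamma$-domains}. Given a rational function $f$, a $\Gamma$-domain is an \textbf{$F$-domain} if none of its forward images meets $\Gamma$. The pair $(f,\Gamma)$ is \textbf{analytically stable} if $f$ sends each point of $\Gamma$ into $\Gamma$ or into an $F$-domain. Finally, $f$ is \textbf{tame} \cite{Trucco} if its local degree is $1$ outside the connected hull of its critical points.

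\begin{thmA}
Let $f\in\ell(z)$ have degree $d\ge2$. Assume that $\ell$ has residue characteristic zero, or that $f$ is separable and tame. Then every vertex set $\Gamma$ is contained in a vertex set $\Gamma'$ for which $(f,\Gamma')$ is analytically stable. If the points of $\Gamma$ are $\ell$-split, then those of $\Gamma'$ can be chosen $\ell$-split as well.
\end{thmA}

In residue characteristic zero this is \cite[Thm.~D]{DF}. The tame case is predicted in the remark that follows it there.

The original proof rests on Rivera-Letelier's classification of periodic Fatou components \cite{RL}, established for tame maps in Kiwi's appendix to \cite{DF}, and on Benedetto's theorem on wandering domains \cite[Thm.~5.1]{Ben}. It also needs a transcendental base change to treat Julia points, and a study of the periodic locus in a Rivera domain. Birkett \cite{Bir1} has extended the theorem to skew products, using generalizations of the same two theorems.

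Our proof uses no Fatou--Julia theory. The $\ell$-split points are the vertices of a simplicial tree, the Bruhat--Tits tree, which we root at the Gauss point. Away from a finite set $E$ of vertices, $f$ preserves the order of this tree. We consider the maximal vertices whose orbits are infinite and avoid $E$, and the map that $f$ induces on them. A finite orbit of this map gives a disk that is mapped strictly into itself. Along an infinite orbit, the parents of the vertices eventually form an $f$-orbit, and maximality forces that orbit to be finite. In both cases we get a forward invariant open set with finite boundary, from which $\Gamma'$ is obtained by a single formula.

\begin{remark}
The closest precedent for this argument is Benedetto's proof of \cite[Thm.~5.1]{Ben}. Three ideas come from there: to follow maximal disks, to note that disjoint disks eventually avoid the critical points, and to use discreteness to enlarge a disk by a definite amount. The two kinds of disks that we find, and the plan of adjoining their boundary points together with initial pieces of orbits, are those of \cite{DF}. What we add is the choice of maximality among \emph{vertices with infinite orbit avoiding $E$}. This handles Julia points, attracting basins, Rivera domains and wandering domains at once.
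\end{remark}

A few more lines make $\Gamma'$ a subtree, and this has a geometric consequence. A meromorphic self-map of a surface is \textbf{algebraically stable} if no iterate collapses a curve to an indeterminacy point of the map.

\begin{thmB}
Let $f_t$, $t\in\DD$, be a meromorphic family of complex rational functions, of degree $d\ge 2$ for $t\ne0$. Let $X\to\DD$ be a normal projectively fibered surface, bimeromorphic to $\DD\times\hat\CC$ by an isomorphism over $\DD^*$, whose central fiber has only components of multiplicity~$1$. Then $(t,z)\mapsto(t,f_t(z))$ is algebraically stable on a smooth proper modification $Y\to X$ that is an isomorphism over $\DD^*$.
\end{thmB}

Without smoothness this is \cite[Thm.~E]{DF}. Smooth stabilizations were first obtained by Birkett \cite{Bir1}, through a more intricate procedure. His theorem also allows multiple components and nontrivial dynamics on the base, which we do not treat.

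For completeness we also reprove the remaining theorem of \cite{DF}, in which stability is a hypothesis. Let $\mu_f$ be the equilibrium measure of $f$ \cite{FRL}. Let $\JJ$ consist of the points of $\Gamma$ and the $\Gamma$-domains that are not $F$-domains.

\begin{thmC}
Let $f$ be a rational function of degree $d\ge2$ over any complete, algebraically closed, nontrivially valued non-Archimedean field. Suppose that $(f,\Gamma)$ is analytically stable and that $\Gamma$ does not contain the Julia set. Then $\JJ$ is countable, and for $U,V\in\JJ$ the number $P_{U,V}=\#(f^{-1}(y)\cap V)/d$, counted with multiplicity, is independent of $y\in U$. The matrix $P$ is stochastic, its only stationary probability vector is $(\mu_f(V))_{V\in\JJ}$, and each row of $P^n$ converges pointwise to this vector.
\end{thmC}

The proof of Theorem~A occupies \S\ref{Sec: tree}, \S\ref{Sec: dichotomy} and \S\ref{Sec: proof}. Theorems~B and~C are proved in \S\ref{Sec: surfaces} and \S\ref{Sec: Markov}, and \S\ref{Sec: examples} contains two examples.

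\section{The tree of split points}
\label{Sec: tree}

In this section we fix notation and describe how $f$ acts on split points. For the basic geometry of $\Berk$, see \cite{BR}.

\begin{convention}
Here and in \S\ref{Sec: stable}, $f$ is as in Theorem~A, so its set $\Crit(f)$ of critical points is finite. We write $\varpi$ for a uniformizer of $\ell$, $\zeta_g=\zeta_{0,1}$ for the Gauss point, and $T$ for the set of $\ell$-split points. The hyperbolic metric $\rho$ is scaled so that $\rho(\zeta_g,\zeta_{0,|\varpi|})=1$. The orbit of $x$ is the set $\{f^n(x):n\ge0\}$.
\end{convention}

\subsection{Parents and disks}

We say that $y$ is \textbf{below} $x$, and write $y\prec x$, if $y\neq x$ and $x\in[\zeta_g,y]$. An open disk with boundary point $x$ is a component of $\Berk\smallsetminus\{x\}$; here $x$ will always be of type~II. We call it a \textbf{lower disk} if it does not contain $\zeta_g$. The lower disks with boundary point $x$ partition the set of points below $x$. A lower disk contains everything below any of its points, and two lower disks are nested or disjoint.

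The set $T$ is preserved by $\mathrm{PGL}_2(\ell)$. For $x\in T$, the points of $T$ on $[\zeta_g,x]$ are exactly those at integer distance from $\zeta_g$. Hence only finitely many points of $T$ lie above a given type~II point. Moreover, each $x\in T\smallsetminus\{\zeta_g\}$ has a \textbf{parent} $x^+\in T$, at distance $1$ above it. Let $D(x)$ be the lower disk with boundary point $x^+$ that contains $x$.

We can write $\{x,x^+\}=\{\zeta_{a,|c|},\zeta_{a,|c\varpi|}\}$ with $a,c\in\ell$. In one of the coordinates $(z-a)/c$ and $c\varpi/(z-a)$, the disk $D(x)$ is the open unit disk and $x=\zeta_{0,|\varpi|}$. Since $|\ell^\times|$ has no element strictly between $|\varpi|$ and $1$, it follows that
\begin{equation}
\label{Eq: cell}
T\cap D(x)=\{y\in T: y\preceq x\}.
\end{equation}

\subsection{The action of $f$}

We use the following basic mapping property (see \cite[\S2]{RL} or \cite[Prop.~9.41]{BR}):
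\begin{equation}
\label{Eq: disks}
\parbox{0.8\textwidth}{\emph{The image under $f$ of an open disk with boundary point $x$ is either $\Berk$ or an open disk with boundary point $f(x)$.}}
\end{equation}
In particular, an open disk that misses $f^{-1}(\zeta_g)$ maps onto a lower disk. Define
\[
E=\{x\in T: w\preceq x\text{ for some }w\in f^{-1}(\zeta_g)\}.
\]
This set is finite, because $f^{-1}(\zeta_g)$ is a finite set of type~II points. It contains $\zeta_g$, and it contains every point of $T$ above any of its points.

\begin{lem}
\label{Lem: action}
Let $x\in T$.
\begin{enumerate}
\item $f(x)\in T$.
\item If $x\notin E$, then each lower disk with boundary point $x$ maps onto a lower disk with boundary point $f(x)$. In particular, $y\prec x$ implies $f(y)\prec f(x)$.
\item If $x\neq\zeta_g$ and $D(x)$ misses $f^{-1}(\zeta_g)\cup\Crit(f)$, then $f(x^+)$ is the parent of $f(x)$, and $f(D(x))=D(f(x))$.
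\end{enumerate}
\end{lem}

\begin{proof}
(1) After precomposing with an affine map over $\ell$, we may assume $x=\zeta_g$. Let $\|\cdot\|$ be the Gauss norm. The numbers $\|f-a\|$, $a\in\ell$, lie in $|\ell^\times|$, and they are bounded away from zero because $f$ is nonconstant. So they have a minimum $\|f-a\|=|c|$, with $a,c\in\ell$. By minimality, $(f-a)/c$ has nonconstant reduction. It therefore fixes $\zeta_g$, and $f(\zeta_g)=\zeta_{a,|c|}$.

(2) These disks miss $f^{-1}(\zeta_g)$, so \eqref{Eq: disks} applies.

(3) By \eqref{Eq: disks}, $f(D(x))$ is a lower disk with boundary point $f(x^+)$, and it contains $f(x)$. So it suffices to show that $\rho(f(x),f(x^+))=1$. Choose coordinates on the source and target in which both disks are the open unit disk, $x=\zeta_{0,|\varpi|}$, and $f(z)=\sum_{i\ge1}a_iz^i$. We claim that
\[
|a_i|r^{i}<|a_1|r\qquad(i\ge2,\ 0<r<1).
\]
Since $f'$ has no zero in the disk, its Newton polygon gives $|ia_i|r^{i-1}<|a_1|$. In residue characteristic zero, this is the claim. In the tame case, note that the complement of $D(x)$ is connected and so contains the hull of $\Crit(f)$. Thus $f$ has local degree $1$ at $\zeta_{0,r}$, which is again the claim. It follows that $f(\zeta_{0,r})=\zeta_{0,|a_1|r}$ for $r<1$, and by continuity for $r=1$. Take $r=|\varpi|$ and $r=1$.
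\end{proof}

\section{Analytically stable enlargements}
\label{Sec: stable}

Our aim in this section is Theorem~A. We first show that every infinite orbit in $T$ falls into a sequence of disks of one of two kinds.

\subsection{Infinite orbits}
\label{Sec: dichotomy}

\begin{prop}
\label{Prop: dichotomy}
Let $\Gamma\subset T$ be finite, and let $\zeta\in T$ have infinite orbit. There are lower disks $D_0,D_1,\ldots$, disjoint from $\Gamma$ and with boundary points in $T$, such that $D_0$ contains an iterate of $\zeta$, $f(D_n)=D_{n+1}$ for all $n$, and one of the following holds:
\begin{itemize}
\item[(a)] there is $p\ge1$ with $\overline{D}_{n+p}\subset D_n$ for all $n$; or
\item[(b)] the $D_n$ are pairwise disjoint, and their boundary points form a periodic cycle.
\end{itemize}
\end{prop}

\begin{proof}
Call a point of $T$ \textbf{free} if its orbit is infinite and disjoint from $E$. The image of a free point is free. Since $E$ is finite, every point of $T$ with infinite orbit has a free iterate. In particular, we may assume that $\zeta$ is free.

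\step{1} Maximal free points. If $x$ is free and $y\in T$ is below $x$, then $y$ is free. Indeed, $f^n(y)\prec f^n(x)$ for all $n$ by Lemma~\ref{Lem: action}(2). Hence $f^n(y)\notin E$. The orbit of $y$ is infinite, since only finitely many points of $T$ lie above a finite subset of $T$.

Call a free point \textbf{maximal} if its parent is not free. As $\zeta_g$ is not free, every free point lies at or below a maximal one. Distinct maximal points $x,x'$ have disjoint disks $D(x)$, $D(x')$. For otherwise the disks are nested, so that \eqref{Eq: cell} gives, say, $x'\prec x$, and then the parent of $x'$ is free.

Choose maximal points $x_0,x_1,\ldots$ with
\[
\zeta\preceq x_0\qquad\text{and}\qquad f(x_n)\preceq x_{n+1}.
\]
By Lemma~\ref{Lem: action}(2), we have $f^n(\zeta)\preceq x_n$ and $f^p(x_n)\preceq x_{n+p}$ for all $n,p\geq 0$.

\step{2} Suppose that $x_m=x_{m+p}$ for some $m\geq 0$ and $p\ge1$. The points $z_n=f^n(x_m)$ are free and distinct, and $z_p\prec z_0$. By Lemma~\ref{Lem: action}(2), $z_{n+p}\prec z_n$ for all $n$. Let $D_n$ be the lower disk with boundary point $z_n$ that contains $z_{n+p}$. The same lemma gives $f(D_n)=D_{n+1}$. Everything at or below $z_{n+p}$ lies in $D_n$; this includes $\overline D_{n+p}$ and $f^{m+n+p}(\zeta)$. Only finitely many $z_n$ lie above a point of $\Gamma$, so $D_n\cap\Gamma=\varnothing$ for large $n$. Discarding finitely many initial disks gives~(a).

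\step{3} Suppose that the $x_n$ are distinct. Put $D_n=D(x_n)$ and $y_n=x_n^+$. Then $f^n(\zeta)\in D_n$, and no $y_n$ is free. The $D_n$ are pairwise disjoint, so there is an $N$ such that for $n\geq N$ they miss the finite set
\[
\Gamma\cup\Crit(f)\cup f^{-1}(\zeta_g)\cup f(E).
\]
Let $n\geq N$. By Lemma~\ref{Lem: action}(3), $f(y_n)$ is the parent of $f(x_n)$. If $f(x_n)\prec x_{n+1}$, then $f(y_n)\preceq x_{n+1}$, so $f(y_n)$ is free and lies in $D_{n+1}$. A point of $T$ that is not free but has a free image belongs to $E$. Thus $f(y_n)\in f(E)\cap D_{n+1}$, contrary to the choice of $N$.

Hence $f(x_n)=x_{n+1}$, and Lemma~\ref{Lem: action}(3) gives $f(D_n)=D_{n+1}$ and $f(y_n)=y_{n+1}$. The orbit of $y_N$ therefore contains no free point, so it is finite. Discarding finitely many initial disks gives~(b).
\end{proof}

\subsection{Proof of Theorem~A}
\label{Sec: proof}

The elements algebraic over $\ell$ are dense in $k$. So any vertex set is split over a finite extension of $\ell$, which is again discretely valued. It therefore suffices to assume $\Gamma\subset T$ and to find $\Gamma'\subset T$.

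Apply Proposition~\ref{Prop: dichotomy} to each point of $\Gamma$ with infinite orbit, and let $W$ be the union of all the resulting disks. Then $W$ is open, $f(W)\subset W$, and $W\cap\Gamma=\varnothing$. In case (a) the disks $D_0,\ldots,D_{p-1}$ contain all the others, and we keep only these. The boundary points of the remaining disks form a finite set $A\subset T$. A union of components of $\Berk\smallsetminus\{y\}$ has no boundary point other than $y$, so $\partial W\subset A\smallsetminus W$. Define
\[
\Gamma'=\bigcup_{n\ge0}f^n(\Gamma\cup A)\ \smallsetminus\ W.
\]
Each point of $\Gamma\cup A$ either has finite orbit or eventually enters $W$ and stays there. Hence $\Gamma'$ is finite. It contains $\Gamma$, it lies in $T$ by Lemma~\ref{Lem: action}(1), and it satisfies
\begin{equation}
\label{Eq: trap}
\Gamma'\cap W=\varnothing,\qquad \partial W\subset\Gamma',\qquad f(\Gamma')\subset\Gamma'\cup W.
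\end{equation}
A $\Gamma'$-domain that meets $W$ is contained in $W$, since it is connected and misses $\partial W$. Its forward images remain in $W$ and so miss $\Gamma'$; that is, it is an $F$-domain. The last inclusion in \eqref{Eq: trap} now shows that $(f,\Gamma')$ is analytically stable. \qed

\subsection{Complements}

We record three further consequences of the construction.

\begin{prop}
\label{Prop: subtree}
If $\Gamma\subset T$, then one may choose $\Gamma'\subset T$ in Theorem~A so that it contains every point of $T$ above any of its points, and still satisfies \eqref{Eq: trap}.
\end{prop}

\begin{proof}
Enlarge $\Gamma$ to contain $E$, and construct $W$ and $\Gamma'$ as above. Let $\Gamma''$ be the finite set of points of $T$ at or above a point of $\Gamma'$. We check \eqref{Eq: trap} for $\Gamma''$, which implies stability as before. The set $\Gamma''$ contains $\partial W$, and it misses $W$ because $W$ is a union of lower disks missing $\Gamma'$. Let $y\in\Gamma''\smallsetminus\Gamma'$, and choose $x\in\Gamma'$ below $y$. Since $y\notin E$, we have $f(x)\prec f(y)$. If $f(y)\notin W$, then $[f(x),f(y)]$ contains a point of $\Gamma'$, namely $f(x)$ or a point of $\partial W$. Hence $f(y)\in\Gamma''$.
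\end{proof}

\begin{remark}
The sharper form of the theorem in \cite[\S3.2]{DF} asks that each $F$-domain meeting $f(\Gamma')$ be a disk that either contains an attracting type~I periodic point, or wanders and has periodic boundary point. Our $\Gamma'$ has this property. These $F$-domains are components of $W$, and the components of $W$ are the maximal disks among those used to build it. If such a disk is of kind (a), then $f^p$ maps it into a smaller disk. By the Schwarz lemma and the contraction principle, its closure is attracted to an attracting type~I fixed point of $f^p$ inside it. A disk of kind (b) has periodic type~II boundary point, so none of its images lies in a disk of kind (a). No disk of kind (b) is mapped into itself by an iterate. So each of them visits infinitely many $F$-domains, that is, it wanders.
\end{remark}

\begin{remark}
The disks $D_n$ lie in the Fatou set, as their images omit $\zeta_g$. So Proposition~\ref{Prop: dichotomy}, applied over finite extensions of $\ell$, shows that every type~II Julia point is preperiodic. In \cite{DF} this is an input, derived from Benedetto's theorem.
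\end{remark}

\section{Smooth algebraically stable models}
\label{Sec: surfaces}

We now deduce Theorem~B, translating between surfaces and vertex sets as in \cite[\S4]{DF}. Let $\ell$ be the field of meromorphic germs at $t=0$, with $\varpi=t$, and regard the family $f_t$ as an element $f\in\ell(z)$.

\subsection{Blow-ups and subtrees}

A normal model $Z$ of $\mathbb{P}^1_\ell$ has a reduction map $\red_Z:\Berk\to Z_0$ to its central fiber, which sends a point to the center of its valuation. This map is surjective onto the scheme $Z_0$ and commutes with morphisms of models; see \cite[\S2.4]{Berk}, or \cite{Bir2} for an exposition.

On $\DD\times\hat\CC$, the central fiber corresponds to $\zeta_g$, and its closed points correspond to the disks $D(x)$ with $x^+=\zeta_g$. Suppose that a point of a model has local coordinates $(t,u)$, with $u$ a coordinate on $\mathbb{P}^1_\ell$, and corresponds to $D(x)=\{|u|<1\}$. Blowing it up creates a curve of multiplicity~$1$ with coordinate $u/t$, and this curve corresponds to $x$. The new node corresponds to the annulus $|t|<|u|<1$. The other points of the curve correspond to the disks $|u/t-c|<1$, $c\in\CC$, which are the disks $D(x')$ such that $x'$ has parent $x$. By induction, a set $\Gamma'$ as in Proposition~\ref{Prop: subtree} is realized by a smooth model $Y$, in the sense that the fibers of $\red_Y$ are the points of $\Gamma'$ and the $\Gamma'$-domains.

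Conversely, each component of $X_0$ appears after finitely many point blow-ups of $\DD\times\hat\CC$. The multiplicity of an exceptional curve is the sum of the multiplicities of the components through its center. So a component of multiplicity~$1$ arises only through blow-ups of the kind just described, and the components of $X_0$ correspond to a finite set $\Gamma\subset T$.

\subsection{Proof of Theorem~B}

Choose $\Gamma'\supset\Gamma$ by Proposition~\ref{Prop: subtree}, and let $Y$ be the associated smooth model. Suppose that a nonconstant $\varphi\in\ell(z)$ induces a map $Y\dashrightarrow Z$ to a model $Z$, with an indeterminacy point $y\in Y_0$. By Zariski's main theorem, the normalized graph contains a curve that is contracted to $y$ and maps onto a component of $Z_0$. Lifting its generic point to $\Berk$, we find a point of $\red_Y^{-1}(y)$ whose image under $\varphi$ reduces to the generic point of that component.

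Take first $\varphi(z)=z$ and $Z=X$. No $\Gamma'$-domain meets $\Gamma$, so $Y\dashrightarrow X$ has no indeterminacy, and it is a proper modification.

Now take $\varphi=f$ and $Z=Y$. A curve collapsed by an iterate must lie in $Y_0$, so it corresponds to some $\zeta\in\Gamma'$. If the $n$th iterate collapses it to $y$, then $f^n(\zeta)$ lies in the $\Gamma'$-domain $U=\red_Y^{-1}(y)$. By \eqref{Eq: trap} we have $U\subset W$, so $f(U)$ misses $\Gamma'$. Hence $y$ is not an indeterminacy point. \qed

\section{The Markov chain}
\label{Sec: Markov}

This section proves Theorem~C and is independent of the construction above. Steps~1 and~2 condense \cite[\S2]{DF}. Step~3 replaces the equidistribution theorem used there by a direct estimate.

We write $m_g$ for the local degree of $g$, and we use the following standard facts. The measure $\mu_f$ satisfies $f^*\mu_f=d\mu_f$ and is supported on the Julia set. An open set whose images all omit some type~II point lies in the Fatou set, and a totally invariant type~II point is the entire Julia set \cite[Ch.~10]{BR}. If $g$ is a nonconstant rational function and $D$ is an open disk with boundary point $x$, then
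\begin{equation}
\label{Eq: count}
\#(g^{-1}(y)\cap D)=s+m\cdot\mathbf 1_{D'}(y)\qquad(y\in\Berk)
\end{equation}
for some integers $s\geq 0$ and $1\le m\le m_g(x)$ and some open disk $D'$ with boundary point $g(x)$ \cite[Prop.~3.10]{Faber}.

\begin{proof}[Proof of Theorem~C]
Let $K$ be the union of the members of $\JJ$. Its complement lies in the Fatou set, so $\mu_f(K)=1$. Each member of $\JJ$ meets the countable set $\bigcup_{n\geq 0} f^{-n}(\Gamma)$, so $\JJ$ is countable.

\step{1} Invariance. The image of an $F$-domain $U$ lies in some $\Gamma$-domain $V$. If $V\in\JJ$, then $f(\partial U)$ misses $V$ by stability. So $f(U)$ is open and closed in $V$, and $f(U)=V$, which is impossible for an $F$-domain. Hence $f^{-1}(K)\subset K$, and the orbit of a vertex meets $K$ only in $\Gamma$.

\step{2} Counting. Fix $V\in\JJ$ and put $N_n(y)=\#(f^{-n}(y)\cap V)$. If $V$ is a domain, then $\mathbf 1_V$ is a constant plus a sum of indicator functions of open disks, one for each boundary point. By \eqref{Eq: count},
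\[
N_n=\text{const}+\sum_{\zeta\in\Gamma}h_{n,\zeta},\qquad 0\le h_{n,\zeta}\le m_{f^n}(\zeta),
\]
where $h_{n,\zeta}$ is constant on each component of $\Berk\smallsetminus\{f^n(\zeta)\}$. This is also clear when $V$ is a vertex. By Step~1, $N_n$ is constant on each $U\in\JJ$, and all preimages of points of $U$ lie in $K$. So $P$ is well defined and stochastic, and by induction $(P^n)_{U,V}=d^{-n}N_n(y)$ for $y\in U$. On the other hand, $\mu_f(V)=d^{-n}\int_KN_n\,d\mu_f$. For $n=1$ this is stationarity, and in general it gives
\[
\bigl|(P^n)_{U,V}-\mu_f(V)\bigr|\le\sum_{\zeta\in\Gamma}d^{-n}\osc_K h_{n,\zeta},
\]
where $\osc_K$ is the supremum minus the infimum over $K$.

\step{3} Each term on the right tends to zero. Put $\zeta_n=f^n(\zeta)$. If $m_f(\zeta_n)<d$ infinitely often, then $d^{-n}m_{f^n}(\zeta)\to0$. Otherwise there is an $n_0$ with $f^{-1}(\zeta_{n+1})=\{\zeta_n\}$ for all $n\ge n_0$. For such $n$ we have $\zeta_n\ne\zeta_{n+1}$. For if not, $\zeta_n$ would be totally invariant, hence equal to $\zeta$, and the Julia set would lie in $\Gamma$.

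Let $A_n$ be the open annulus between $\zeta_n$ and $\zeta_{n+1}$, of modulus $\delta_n=\rho(\zeta_n,\zeta_{n+1})$, with any fixed scaling of $\rho$. The preimage of $A_{n+1}$ is a union of components of $\Berk\smallsetminus\{\zeta_n,\zeta_{n+1}\}$, each of which maps onto it. By \eqref{Eq: disks}, none is a disk. So $f:A_n\to A_{n+1}$ has degree $d$, and $\delta_{n+1}=d\delta_n$. For $m>n\ge n_0$ we get
\[
\rho(\zeta_n,\zeta_m)\ge\delta_{m-1}-(\delta_n+\cdots+\delta_{m-2})\ge\delta_n .
\]
Since $\delta_n\to\infty$, only finitely many $\zeta_n$ lie in the connected hull of $\Gamma$. For large $n$, then, $\zeta_n$ lies in an $F$-domain, and this domain contains all components of $\Berk\smallsetminus\{\zeta_n\}$ but one. Hence $h_{n,\zeta}$ is constant on $K$.

\medskip
This proves convergence of the rows. If $\nu$ is a stationary probability vector, dominated convergence gives $\nu(V)=\sum_U\nu(U)(P^n)_{U,V}\to\mu_f(V)$.
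\end{proof}

\section{Examples}
\label{Sec: examples}

We illustrate the two cases of Proposition~\ref{Prop: dichotomy} with two maps from \cite[\S5]{DF}, taking $\ell=\CC(\!(t)\!)$.

\subsection{A repeating sequence of maximal points}
Let $f(z)=z^2+1/t$ and $\Gamma=\{\zeta_g\}$. Here $E=\{\zeta_g\}$, and $f(\zeta_g)=\zeta_{1/t,1}$ is free. The maximal point above it is $x_0=\zeta_{0,1/|t|}$, and $x_1=x_0$. We are in case (a), with $W=\{|z|>1/|t|\}$ and $\Gamma'=\{\zeta_g,\ \zeta_{1/t,1},\ \zeta_{0,1/|t|}\}$.

\subsection{A sequence of distinct maximal points}
Let $f(z)=z-1+t/z$ and $\Gamma=\{\zeta_{-1,|t|^2}\}$. Here $E=\{\zeta_g,\zeta_{0,|t|}\}$. The maximal points $x_n=\zeta_{-1-n,|t|}$ are distinct, and each has the fixed point $\zeta_g$ as its parent. We are in case (b), with $W=\bigcup_{j\ge2}\{|z+j|<1\}$ and $\Gamma'=\Gamma\cup\{\zeta_g\}$.

\end{document}
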